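\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.5cm, right=3.5cm, top=2cm, bottom=3cm]{geometry}

\newcommand{\gll}{\mathfrak{gl}_2}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\yt}{\mathrm Y(\mathfrak{gl}_2)}
\newcommand{\Lab}{L(\underline a,\underline b)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Simple spectrum for Bethe subalgebras]
{A short proof of simple spectrum for Bethe subalgebras in $\yt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Mashanova-Golikova on the Bethe
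subalgebras $B(C)\subset\yt$ and their limits: the existence of a cyclic vector
and, for real diagonal $C$, the simplicity of the spectrum on modules given by
separated real strings. We also show that the separation is necessary. Our tools
are Lagrange interpolation and the triangular form of $C$. No Shapovalov
determinants, $R$-matrices or Bethe ansatz are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Yangian and its Bethe subalgebras}
The Yangian $\yt$ is the Hopf algebra behind the {\em XXX} spin chain; our
reference for it is \cite{M}. Its generators are the coefficients of the series
$t_{ij}(u)=\delta_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r}$, $i,j\in\{1,2\}$,
subject to
\begin{equation}\label{rel}
(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u).
\end{equation}
The elements $t_{ij}^{(1)}$ span a copy of $\gll$. We write $e=t_{12}^{(1)}$,
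$f=t_{21}^{(1)}$, $h=t_{11}^{(1)}-t_{22}^{(1)}$ and $T(u)=(t_{ij}(u))$.

A nonzero $2\times2$ matrix $C$, taken up to a scalar, determines the Bethe
subalgebra $B(C)$. This is the commutative algebra generated by the coefficients
of
\begin{align*}
\qdet T(u)&=t_{11}(u)t_{22}(u-1)-t_{21}(u)t_{12}(u-1),\\
\tr CT(u)&=c_{11}t_{11}(u)+c_{12}t_{21}(u)+c_{21}t_{12}(u)+c_{22}t_{22}(u).
\end{align*}

\subsection{Limit subalgebras}
When $C$ approaches the identity matrix $I$, the limit of $B(C)$ is larger than
$B(I)$ and remembers the direction of approach \cite{IR,MG}. Let $Z$ be the
blow-up of $\mathbb P(Mat_2)$ at $I$, with exceptional divisor $\mathbb P(\sll)$.
For $x\in Z$ put
\[
\mathcal B(x)=
\begin{cases}
B(C)&\text{if $x$ is the class of a nonscalar matrix $C$,}\\
\langle B(I),y\rangle&\text{if $x$ is the class of a nonzero $y\in\sll\subset\yt$.}
\end{cases}
\]
Let $Z'\simeq\mathbb RP^1$ be the closure in $Z$ of the nonscalar real diagonal
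matrices. It meets the exceptional divisor only at $y=h$.

\subsection{Representations of $\yt$ and earlier results}
For $a,b\in\mathbb C$ with $a-b\in\mathbb Z_{>0}$, let $L(a,b)$ be the
irreducible $\gll$-module of highest weight $(a,b)$, on which $t_{ij}(u)$ acts as
$\delta_{ij}+E_{ij}u^{-1}$. Its string is $S(a,b)=\{b,b+1,\ldots,a-1\}$. The
coproduct $t_{ij}(u)\mapsto\sum_kt_{ik}(u)\otimes t_{kj}(u)$ makes
\[
\Lab=L(a_1,b_1)\otimes\ldots\otimes L(a_n,b_n)
\]
a $\yt$-module. We impose the condition
\begin{equation}\label{cond}\tag{$*$}
S(a_i,b_i)\cup S(a_j,b_j)\text{ is not a string whenever }i\neq j.
\end{equation}
For real parameters we call the strings {\em separated} if the closed intervals
$[b_i,a_i]$ are pairwise disjoint. This implies \eqref{cond}. A commutative
algebra has {\em simple spectrum} in a module if it acts diagonalizably with
one-dimensional joint eigenspaces.

The algebra $B(I)$ was studied by Mukhin, Tarasov and Varchenko \cite{MTV1},
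using the Bethe ansatz and Schubert calculus, and by Tarasov \cite{T2} for
arbitrary spins and inhomogeneities. Maillet and Niccoli \cite{MN} used separation
of variables to treat matrices $C$ with distinct nonzero eigenvalues and
inhomogeneities in general position. The whole family $\mathcal B$ was treated by
Mashanova-Golikova \cite{MG}. For generic parameters her results were extended to
higher rank in \cite{IMR}, by a reduction to the cyclicity theorem of \cite{HKRW}
for shift of argument algebras; see also \cite{MG2}.

\subsection{Main results}
We reprove the main results of \cite{MG} in the following form.

\begin{lettertheorem}\label{introcyclic}
Under condition \eqref{cond}, every algebra $\mathcal B(x)$, $x\in Z$, has a
cyclic vector in $\Lab$. The same holds in every finite-dimensional highest weight
$\yt$-module, and so in every finite-dimensional irreducible one.
\end{lettertheorem}

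The reason is that a nonscalar $C$ can be conjugated so that $\tr CT(u)$ is
$t_{21}(u)$ plus weight-preserving terms, and $t_{21}(u)$ generates the module
from its highest weight vector. The limit algebras are handled in the quotient of
the module by the image of $f$.

\begin{lettertheorem}\label{introsimple}
Let all $a_i,b_i$ be real and satisfy \eqref{cond}.
\begin{enumerate}
\item For every $x\in Z'$, the joint eigenspaces of $\mathcal B(x)$ in $\Lab$ are
one-dimensional.
\item If the strings are separated, then $\mathcal B(x)$ has simple spectrum in
$\Lab$ for every $x\in Z'$.
\item If they are not separated, then for some $x\in Z'$ the action of
$\mathcal B(x)$ is not diagonalizable.
\end{enumerate}
\end{lettertheorem}

Here we use an invariant Hermitian form which is diagonal in the eigenbasis of
$t_{11}(u)$. Its entries are explicit products, and positivity is read off from
the signs of the factors.

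The simple spectrum theorem is worded in \cite{MG} for all real parameters
satisfying \eqref{cond}. However, its proof invokes a unitarity theorem which
assumes $a_1>b_1>\ldots>a_n>b_n$, and without separation the statement is false.
For example, $L(\frac95,\frac45)\otimes L(1,0)$ satisfies \eqref{cond}, while
$4t_{11}^{(2)}-t_{22}^{(2)}$ acts on its two-dimensional weight space by
\[
\begin{pmatrix}-4/5&4\\-1&16/5\end{pmatrix},
\]
a nonscalar matrix with the double eigenvalue $6/5$. (The same discriminant occurs
in the first example of \cite[Section 2.2]{MTV2}.) By part (3), part (2) covers
every module for which the statement of \cite{MG} is true. If simplicity is taken
to mean only that the eigenspaces are lines, then part (1) is that statement as
worded.

\subsection{Comparison with the original proof}
In \cite{MG} the cyclic vector comes from a Shapovalov-type determinant for tensor
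products of Verma modules, the irreducibility criterion for $\Lab$, and an
openness argument. The Hermitian form comes from a product of $R$-matrices, as in
\cite{MTV2}, and requires fusion, the braid relations and a continuity argument.
None of these steps is used here. Both the cyclic vector and the form are obtained
from Proposition \ref{basis}, which we prove from \eqref{rel}.

Several ingredients are borrowed. Proposition \ref{basis} is the classical
Gelfand--Tsetlin basis \cite{T1,NT}, \cite[Section 3.3]{M}, which is also
Sklyanin's separated basis \cite{Sk}. Our form is the Yangian Shapovalov form, and
its entries have the shape familiar from Sklyanin's measure. Generating a module
by transfer matrices is the starting point of \cite{MN}, and a nondiagonal normal
form of $C$ is exploited in \cite{RV}. The idea of reaching the limit algebras
through a unipotent $C$ and the Casimir element is taken from \cite{MG}, which
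follows \cite{HKRW}.

\subsection{Organization of the paper}
Section \ref{prelim} lists the relations we need, and Section \ref{gt} constructs
the basis. Theorem \ref{introcyclic} is proved in Section \ref{cyclic}. Section
\ref{unitary} introduces the form, and Section \ref{simple} proves Theorem
\ref{introsimple}.

\section{Preliminaries}\label{prelim}

We use two standard facts \cite[Chapter 1]{M}: the coefficients of $\qdet T(u)$
are central, and each $B(C)$ is commutative. The coefficient of $u^0$ in
\eqref{rel} gives
\begin{equation}\label{adj}
[t_{ij}^{(1)},t_{kl}(v)]=\delta_{kj}t_{il}(v)-\delta_{il}t_{kj}(v).
\end{equation}
So the $t_{kl}(v)$ transform under $\gll$ as the matrix units do. In particular,
$B(I)$ commutes with $\gll$. On a finite-dimensional module the action of $\sll$
integrates to $SL_2(\mathbb C)$, and therefore conjugate matrices $C$ give
conjugate algebras of operators.

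A {\em highest weight vector} is a common eigenvector of $t_{11}(u)$ and
$t_{22}(u)$ killed by $t_{12}(u)$. A {\em highest weight module} is a module
generated by such a vector. On it $\qdet T(u)$ acts by a scalar series.

On $\Lab$ we write
\[
u^nT(u)=\begin{pmatrix}A(u)&E(u)\\F(u)&D(u)\end{pmatrix}.
\]
The entries are polynomials in $u$. The polynomials $E(u)$ and $F(u)$ have degree
at most $n-1$, and their coefficients of $u^{n-1}$ are $e$ and $f$. Special cases
of \eqref{rel} are $[F(u),F(v)]=0$ and
\begin{align}
(u-v)A(u)F(v)&=(u-v-1)F(v)A(u)+F(u)A(v),\label{AF}\\
(u-v)A(u)E(v)&=(u-v+1)E(v)A(u)-E(u)A(v),\label{AE}\\
(u-v)D(u)F(v)&=(u-v+1)F(v)D(u)-F(u)D(v).\label{DF}
\end{align}
Let $\xi$ be the tensor product of the highest weight vectors of the factors. Then
$E(u)\xi=0$, $A(u)\xi=\alpha(u)\xi$ and $D(u)\xi=\beta(u)\xi$, where
\[
\alpha(u)=\prod_{j}(u+a_j),\qquad \beta(u)=\prod_{j}(u+b_j).
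\]
The relations \eqref{rel} for $[A(u),D(u-1)]$ and $[E(u),F(u-1)]$ turn
$A(u)D(u-1)-F(u)E(u-1)$ into $D(u)A(u-1)-E(u)F(u-1)$. Hence, on the submodule
generated by $\xi$,
\begin{equation}\label{det}
D(u)A(u-1)-E(u)F(u-1)=\alpha(u)\beta(u-1).
\end{equation}

\section{Gelfand--Tsetlin basis}\label{gt}

Assume \eqref{cond} and put $\Gamma_i=\{b_i,b_i+1,\ldots,a_i\}$. These sets are
pairwise disjoint: if $\Gamma_i$ met $\Gamma_j$, the two strings would overlap or
be adjacent, and their union would be a string. Define
\[
\rho(s)=-\alpha(-s)\beta(-s-1)=-\prod_{j=1}^n(s-a_j)(s+1-b_j).
\]
If $s\in S(a_i,b_i)$, then $s\in\Gamma_i\setminus\{a_i\}$ and
$s+1\in\Gamma_i\setminus\{b_i\}$, so $\rho(s)\neq0$.

Let $\Gamma=\Gamma_1\times\ldots\times\Gamma_n$, and let $\eps_1,\ldots,\eps_n$ be
the standard basis of $\mathbb C^n$. For $\gamma\in\Gamma$ set
\[
\xi_\gamma=\prod_{i=1}^n\ \prod_{s\in S(a_i,\gamma_i)}F(-s-1)\ \xi,
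\]
where $S(a,a)=\varnothing$. For $\gamma\notin\Gamma$ set $\xi_\gamma=0$.

\begin{proposition}\label{basis}
The vectors $\xi_\gamma$, $\gamma\in\Gamma$, form a basis of $\Lab$. They satisfy
$A(u)\xi_\gamma=\prod_j(u+\gamma_j)\,\xi_\gamma$ and
\begin{equation}\label{action}
F(u)\xi_\gamma=\sum_{i}\prod_{j\neq i}\frac{u+\gamma_j}{\gamma_j-\gamma_i}\,
\xi_{\gamma-\eps_i},\qquad
E(u)\xi_\gamma=\sum_{i}\rho(\gamma_i)\prod_{j\neq i}
\frac{u+\gamma_j}{\gamma_j-\gamma_i}\,\xi_{\gamma+\eps_i}.
\end{equation}
\end{proposition}

\begin{proof}
Say that a vector $w$ has type $\gamma\in\mathbb C^n$ if
$A(u)w=\prod_j(u+\gamma_j)\,w$. In that case $A(-\gamma_i)w=0$. So \eqref{AF} and
\eqref{AE} with $v=-\gamma_i$ show that $F(-\gamma_i)w$ has type $\gamma-\eps_i$
and $E(-\gamma_i)w$ has type $\gamma+\eps_i$.

For $\gamma\in\Gamma$ we have
\begin{equation}\label{ladder}
F(-\gamma_i)\xi_\gamma=\xi_{\gamma-\eps_i},\qquad
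E(-\gamma_i)\xi_\gamma=\rho(\gamma_i)\,\xi_{\gamma+\eps_i},
\end{equation}
provided that the index on the right lies in $\Gamma$. The first equality holds by
definition, and it shows inductively that $\xi_\gamma$ has type $\gamma$. To get
the second, apply \eqref{det} with $u=-\gamma_i$ to $\xi_{\gamma+\eps_i}$. This
vector is killed by $A(-\gamma_i-1)$ and is sent to $\xi_\gamma$ by
$F(-\gamma_i-1)$.

Since $\rho$ does not vanish on the strings, the second equality leads from any
$\xi_\gamma$, $\gamma\in\Gamma$, back to a nonzero multiple of $\xi$. Thus these
vectors are nonzero. Their eigenvalues are distinct polynomials because the
$\Gamma_i$ are disjoint, and $|\Gamma|=\dim\Lab$. So they form a basis.

It follows that every eigenvalue of $A(u)$ has a root in each set $-\Gamma_i$. If
$\gamma\in\Gamma$ but $\gamma\pm\eps_i\notin\Gamma$, the polynomial attached to
$\gamma\pm\eps_i$ has no root in $-\Gamma_i$, so a vector of that type is zero.
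Hence \eqref{ladder} holds for all $\gamma\in\Gamma$ and all $i$. It gives the
values of $F(u)\xi_\gamma$ and $E(u)\xi_\gamma$ at $n$ distinct points, and
\eqref{action} is the Lagrange interpolation formula.
\end{proof}

\section{Cyclic vectors}\label{cyclic}

In this section $V$ is a finite-dimensional $\yt$-module with a highest weight
vector $\xi$ such that
\begin{equation}\label{span}
V=\sum_{m\geqslant0}V_m,\qquad
V_m=\operatorname{span}\bigl\{t_{21}^{(r_1)}\cdots t_{21}^{(r_m)}\xi\bigr\}.
\end{equation}
For $\Lab$ satisfying \eqref{cond}, this holds by Proposition \ref{basis}. For a
general highest weight module it holds by the Poincar\'e--Birkhoff--Witt theorem
\cite[Section 1.4]{M}: the Yangian is spanned by the monomials having all
$t_{21}^{(r)}$ on the left and all $t_{12}^{(r)}$ on the right. Every
finite-dimensional irreducible module is a highest weight module
\cite[Section 3.2]{M}. These two facts are needed only for the second sentence of
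Theorem \ref{introcyclic}.

Let $(\lambda,\mu)$ be the $\gll$-weight of $\xi$. By \eqref{adj}, $V_m$ is the
weight space of weight $(\lambda-m,\mu+m)$, and it is preserved by $t_{11}(u)$ and
$t_{22}(u)$.

\begin{proposition}\label{nonscalar}
For every nonscalar $C$, the algebra $B(C)$ has a cyclic vector in $V$.
\end{proposition}

\begin{proof}
After a conjugation,
$C=\left(\begin{smallmatrix}c_1&1\\0&c_2\end{smallmatrix}\right)$. Then $B(C)$
contains the elements $\tau_r=t_{21}^{(r)}+c_1t_{11}^{(r)}+c_2t_{22}^{(r)}$, and
\[
\tau_{r_1}\cdots\tau_{r_m}\xi\equiv t_{21}^{(r_1)}\cdots t_{21}^{(r_m)}\xi
\pmod{V_0+\ldots+V_{m-1}}.
\]
By induction on $m$, the subspace $B(C)\xi$ contains every $V_m$.
\end{proof}

To treat the limit algebras, decompose $V$ under $\gll$:
\[
V=\bigoplus_{0\leqslant m\leqslant(\lambda-\mu)/2}L_m\otimes W_m.
\]
Here $L_m$ is irreducible of highest weight $(\lambda-m,\mu+m)$, and $B(I)$ acts
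through the multiplicity spaces $W_m$. Put $H=t_{11}^{(2)}+t_{22}^{(2)}\in B(I)$.
The coefficient of $u^{-2}$ in $\qdet T(u)$ is
$H+(t_{11}^{(1)}+1)t_{22}^{(1)}-fe$, and it acts on $V$ by a scalar $d$.
Evaluating on the vectors killed by $e$, we see that $H$ acts on $L_m\otimes W_m$
by
\[
\theta_m=d-(\lambda-m+1)(\mu+m).
\]
As $\theta_m-\theta_{m+1}=\lambda-\mu-2m$, these numbers are pairwise distinct in
our range of $m$.

\begin{lemma}\label{mult}
The algebra $B(I)$ has a cyclic vector in each $W_m$.
\end{lemma}

\begin{proof}
Let $W=V/fV$. Each $L_m/fL_m$ is a line, so $W=\bigoplus_mW_m$ as a $B(I)$-module,
with $W_m$ the image of $V_m$. Let
$J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Both terms of
$\tr JT(u)=\tr T(u)+t_{21}(u)$ commute with $f$. So $W$ is a $B(J)$-module, and it
is cyclic by Proposition \ref{nonscalar}.

The coefficients of $t_{21}(u)$ map $W_m$ to $W_{m+1}$. Hence
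$W_{\geqslant m}=\bigoplus_{k\geqslant m}W_k$ is a $B(J)$-submodule, and on
$W_{\geqslant m}/W_{\geqslant m+1}=W_m$ the series $\tr JT(u)$ acts as
$\tr T(u)$. It is therefore enough to show that $W_{\geqslant m}$ is a quotient of
the $B(J)$-module $W$.

Consider $\widetilde H=H+t_{21}^{(2)}\in B(J)$. On $W$ it is block triangular with
scalar diagonal blocks $\theta_k$. So $\widetilde H-\theta_k$ maps
$W_{\geqslant k}$ into $W_{\geqslant k+1}$, and it is invertible on
$W_{\geqslant m}$ when $k<m$. Thus $\prod_{k<m}(\widetilde H-\theta_k)$ maps $W$
onto $W_{\geqslant m}$, and this map commutes with $B(J)$.
\end{proof}

We can now finish the proof of Theorem \ref{introcyclic}.

\begin{theorem}\label{cyclicthm}
For every $x\in Z$, the algebra $\mathcal B(x)$ has a cyclic vector in $V$.
\end{theorem}

\begin{proof}
By Proposition \ref{nonscalar}, we may assume that
$\mathcal B(x)=\langle B(I),y\rangle$ with $0\neq y\in\sll$. On $L_m$ the element
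$y$ either has distinct eigenvalues or is a single Jordan block, so it has a
cyclic vector $l_m$. Let $w_m\in W_m$ be cyclic for $B(I)$. Then $l_m\otimes w_m$
generates $L_m\otimes W_m$. The projections onto these summands are polynomials in
$H$, so $\sum_ml_m\otimes w_m$ generates $V$.
\end{proof}

\begin{remark}
We do not rely on the theorem of \cite{MG} that the algebras
$\langle B(I),y\rangle$ are exactly the limits of $B(C)$ at $I$. Write $C=I+sC'$
with $s\neq0$ and $C'$ traceless of norm one. Since $t_{11}^{(1)}+t_{22}^{(1)}$ is
a coefficient of $\qdet T(u)$, the algebra $B(C)$ contains the coefficient of
$u^{-1}$ in $\tr C'T(u)$. So any limit as $s\to0$ is a commutative algebra
containing some $\langle B(I),y\rangle$, with $y=h$ if the matrices are diagonal.
The two algebras have the same image in $\operatorname{End}V$, because a
commutative algebra of operators with a cyclic vector is its own commutant.
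\end{remark}

\section{Unitarity}\label{unitary}

From now on the $a_i,b_i$ are real and satisfy \eqref{cond}. Define a Hermitian
form on $\Lab$ by declaring the basis $\xi_\gamma$ orthogonal, with
\[
\langle\xi_\gamma,\xi_\gamma\rangle=N_\gamma=
\prod_{i<j}\frac{a_i-a_j}{\gamma_i-\gamma_j}\ \cdot\
\prod_{i=1}^n\ \prod_{s\in S(a_i,\gamma_i)}\rho(s).
\]
The numbers $N_\gamma$ are real and nonzero, so the form is nondegenerate.

\begin{proposition}\label{form}
For real $u$, the operators $A(u)$ and $D(u)$ are self-adjoint and $E(u)^*=F(u)$.
If the strings are separated, the form is positive definite.
\end{proposition}

\begin{proof}
The operator $A(u)$ is diagonal with real entries. By \eqref{action}, both
$\langle E(u)\xi_\gamma,\xi_{\gamma'}\rangle$ and
$\langle\xi_\gamma,F(u)\xi_{\gamma'}\rangle$ vanish unless $\gamma'=\gamma+\eps_i$
for some $i$. In that case they equal, respectively,
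\[
N_{\gamma'}\,\rho(\gamma_i)\prod_{j\neq i}\frac{u+\gamma_j}{\gamma_j-\gamma_i}
\qquad\text{and}\qquad
N_\gamma\prod_{j\neq i}\frac{u+\gamma_j}{\gamma_j-\gamma_i-1}.
\]
These agree, since the definition gives
$N_\gamma/N_{\gamma'}=\rho(\gamma_i)\prod_{j\neq i}
(\gamma_j-\gamma_i-1)/(\gamma_j-\gamma_i)$. So $E(u)^*=F(u)$, and in particular
$e^*=f$. By \eqref{adj},
\[
A(u)-D(u)=[e,F(u)]=[E(u),f].
\]
The two commutators are adjoint to each other, so $D(u)$ is self-adjoint as well.

Now let the intervals $[b_i,a_i]$ be disjoint. Then $\gamma_i-\gamma_j$ has the
sign of $a_i-a_j$. For $s\in S(a_i,b_i)$ we have $b_i\leqslant s<s+1\leqslant a_i$.
So $(s-a_j)(s+1-b_j)$ is negative for $j=i$. It is positive for $j\neq i$, because
$s$ and $s+1$ lie on the same side of $[b_j,a_j]$. Hence $\rho(s)>0$, and all
$N_\gamma$ are positive.
\end{proof}

\section{Simple spectrum}\label{simple}

The next statement is parts (1) and (2) of Theorem \ref{introsimple}.

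\begin{theorem}
For $x\in Z'$, all joint eigenspaces of $\mathcal B(x)$ in $\Lab$ are
one-dimensional. If the strings are separated, the spectrum is simple.
\end{theorem}

\begin{proof}
The image of $\mathcal B(x)$ is generated by real linear combinations of
coefficients of $A(u)$ and $D(u)$. These are self-adjoint by Proposition
\ref{form}. Let $w$ be a cyclic vector given by Theorem \ref{cyclicthm}. A vector
of a joint eigenspace that is orthogonal to $w$ is orthogonal to
$\mathcal B(x)w=\Lab$, and so is zero. Thus the functional
$\langle\,\cdot\,,w\rangle$ is injective on each joint eigenspace. For separated
strings the form is positive definite, so the commuting self-adjoint generators
are simultaneously diagonalizable.
\end{proof}

It remains to prove part (3), which only serves to show that the hypothesis is
sharp.

\begin{proposition}
If the strings are not separated, then for some $x\in Z'$ the algebra
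$\mathcal B(x)$ is not diagonalizable on $\Lab$.
\end{proposition}

\begin{proof}
Here $n\geqslant2$, and the $2n$ numbers $a_i,b_i$ are distinct by \eqref{cond}.
List the intervals so that $b_1<\ldots<b_n$, and take the least $k$ with
$a_k>b_{k+1}$. Then no $a_j$ lies in $[b_k,b_{k+1}]$. By Rolle's theorem,
$\beta/\alpha$ has a critical point $z$ between $-b_{k+1}$ and $-b_k$. Put
$c_1=\beta(z)$ and $c_2=\alpha(z)\neq0$. The polynomial $p=c_1\alpha-c_2\beta$ is
nonzero, and $p(z)=p'(z)=0$.

Let $x\in Z'$ be the point over $\operatorname{diag}(c_1,c_2)$. The operators
$\tau(u)=c_1A(u)+c_2D(u)$ lie in the image of $\mathcal B(x)$. By \eqref{AF} and
\eqref{DF},
\[
\tau(u)F(v)\xi=\Lambda(u,v)F(v)\xi+\frac{p(v)}{u-v}F(u)\xi,\qquad
\Lambda(u,v)=c_1\alpha(u)+c_2\beta(u)-\frac{p(u)}{u-v}.
\]
Fix $u$ with $p(u)\neq0$. Taking this identity and its derivative in $v$ at $v=z$,
we get
\[
\bigl(\tau(u)-\Lambda(u,z)\bigr)F(z)\xi=0,\qquad
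\bigl(\tau(u)-\Lambda(u,z)\bigr)F'(z)\xi=-\frac{p(u)}{(u-z)^2}F(z)\xi.
\]
Finally, $F(z)\xi\neq0$, because its coordinates in \eqref{action} are values of
the Lagrange basis polynomials and add up to $1$. So $\tau(u)$ has a nontrivial
Jordan block.
\end{proof}

\end{document}
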